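\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\px}{\partial_{q,x}}
\newcommand{\py}{\partial_{q,y}}

\begin{document}
\title[Continuous solutions and the Hahn polynomials]
{Continuous solutions of $q$-partial differential equations and the Hahn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that an analytic function has an expansion in products of homogeneous Hahn polynomials exactly when it solves a certain system of $q$-partial differential equations. We show that analyticity follows from the system. If no parameter belongs to $\{1,q^{-1},q^{-2},\ldots\}$, then every locally bounded, separately continuous solution is analytic and has such an expansion. At the excluded values this fails even for smooth functions. For a family of equations with arbitrarily many parameters, we determine exactly when a given number of continuous $q$-derivatives forces analyticity.
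\end{abstract}
\maketitle

\section{Introduction}
The equation $f_x=\alpha f_y$ does not improve the regularity of its solutions. If $x$ and $y$ are complex and the subscripts denote Wirtinger derivatives, it is solved by $g(\alpha x+y)$ whenever $g$ is continuously differentiable in the real sense. The $q$-extensions of this equation behave differently, and the reason can be seen already at $q=0$. For $0<r\le\infty$ we write $\D_r=\{z\in\mathbb{C}:|z|<r\}$.

\begin{prop}\label{zero}
Let $f$ be continuous in each variable separately on $\D_r^2$, and suppose that
\[
\frac{f(x,y)-f(0,y)}{x}=\frac{f(x,y)-f(x,0)}{y}\qquad(xy\ne0).
\]
Then $f$ is analytic in $\D_r^2$.
\end{prop}
\begin{proof}
We have $(y-x)f(x,y)=yf(0,y)-xf(x,0)$ throughout $\D_r^2$. The choice $x=y$ shows that $tf(0,t)$ and $tf(t,0)$ are the same function $G(t)$, so $f$ is the difference quotient of $G$. Letting $x\to y$, we see that $G$ has the complex derivative $f(y,y)$ at every $y$. By Goursat's theorem $G$ is analytic, and hence so is $f$.
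\end{proof}

Our aim is to find out how far this phenomenon extends. From now on $q$ is a complex number with $0<|q|<1$, and
\[
\Omega=\{1,q^{-1},q^{-2},\ldots\}.
\]
As in \cite{GR}, for $n=0,1,\ldots,\infty$ we put
\[
(a;q)_n=\prod_{0\le l<n}(1-aq^l),\qquad (a_1,\ldots,a_p;q)_n=\prod_{i=1}^p(a_i;q)_n,
\]
and ${n\brack m}_q=(q;q)_n/((q;q)_m(q;q)_{n-m})$ for $0\le m\le n<\infty$. For fixed $q$ the numbers ${n\brack m}_q$ are bounded.

\begin{defn}
The $q$-shift and the $q$-partial derivative in $x$ are
\[
\eta_x f(x,y)=f(qx,y),\qquad \px f(x,y)=\frac{f(x,y)-f(qx,y)}{x},
\]
and similarly in any other variable. An equation containing $\px$ and $\py$ is required to hold only where $xy\neq0$, so it makes sense for arbitrary functions.
\end{defn}

\begin{defn}
The homogeneous form \cite{LiuHahn} of the polynomials of Hahn \cite{Hahn} and of Al-Salam and Carlitz \cite{AC} is
\[
\Phi_n^{(\alpha)}(x,y|q)=\sum_{m=0}^n{n\brack m}_q(\alpha;q)_m x^my^{n-m}.
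\]
The case $\alpha=0$ is the homogeneous Rogers--Szeg\H{o} polynomial $h_n(x,y|q)$.
\end{defn}

Liu \cite[Theorem~1.8]{LiuHahn} proved that a function which is analytic at the origin of $\mathbb{C}^{2k}$ has an expansion
\begin{equation}\label{expansion}
f=\sum_{n_1,\ldots,n_k=0}^\infty\lambda_{n_1,\ldots,n_k}
\Phi_{n_1}^{(\alpha_1)}(x_1,y_1|q)\cdots\Phi_{n_k}^{(\alpha_k)}(x_k,y_k|q)
\end{equation}
if and only if
\begin{equation}\label{system}
\partial_{q,x_j}f=\partial_{q,y_j}(1-\alpha_j\eta_{x_j})f\qquad(j=1,\ldots,k).
\end{equation}
He had treated the Rogers--Szeg\H{o} case in \cite{LiuRS}, and he added a second parameter in \cite{LiuSystem}. Expansion theorems for other families were obtained by Niu and Cao \cite{NC}, by Cao, Xu and Arjika \cite{CXA}, by Cao, Arjika and Hounkonnou \cite{CAH}, and by Bao and Yang \cite{BY}. All of these theorems assume that $f$ is analytic. An approach through $q$-translation operators is due to Aslan and Ismail \cite{AI}. We know of no earlier result in which analyticity is deduced from the equations. We shall deduce it in the following class.

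\begin{defn}
Let $\cS=\cS(r)$ be the space of functions on $\D_r^2$ which are bounded on compact subsets and continuous in each variable separately. A function on
\[
\Delta=\D_{r_1}^2\times\cdots\times\D_{r_k}^2
\]
is of class $\cS$ in $(x_j,y_j)$ if it belongs to $\cS(r_j)$ for each fixed value of the other variables. No uniformity in those variables is required.
\end{defn}

Every continuous function is of class $\cS$ in each pair of variables. Our first main result is the following.

\begin{thm}\label{main}
Let $f$ be a function on $\Delta$ which is of class $\cS$ in each pair $(x_j,y_j)$.

{\rm (a)} Let $\alpha_1,\ldots,\alpha_k\notin\Omega$. Then $f$ satisfies \eqref{system} if and only if it has an expansion \eqref{expansion} converging absolutely at every point of $\Delta$. In that case $f$ is analytic in $\Delta$, the convergence is uniform on compact subsets of $\Delta$, and the $\lambda_{n_1,\ldots,n_k}$ are the Maclaurin coefficients of $f(0,y_1,\ldots,0,y_k)$.

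{\rm (b)} If some of the $\alpha_j$ belong to $\Omega$, the same conclusions hold provided that $f|_{x_j=0}$ is analytic in $y_j$ for each such $j$. Without this proviso they fail, even for functions of class $C^\infty$.
\end{thm}

Theorem~\ref{main} contains Liu's theorem for all values of the parameters. For $k=1$ and $\alpha\in\Omega$, all solutions in $\cS$ are listed in Theorem~\ref{exceptional}.

To include families with more parameters, let $a_i,b_i,c_i,d_i$ $(1\le i\le p)$ be complex numbers, possibly zero. We always assume that $b_i,d_i\notin\Omega$. Put $A(t)=\prod_{i}(1-a_it)$, and define $B(t)$, $C(t)$, $D(t)$ in the same way from the $b_i$, $c_i$, $d_i$.

\begin{defn}
With
\[
u_m=\frac{(a_1,\ldots,a_p;q)_m}{(b_1,\ldots,b_p;q)_m},\qquad
v_m=\frac{(c_1,\ldots,c_p;q)_m}{(d_1,\ldots,d_p;q)_m},
\]
we set
\[
\Psi_n(x,y)=\sum_{m=0}^n{n\brack m}_q u_mv_{n-m}x^my^{n-m}.
\]
\end{defn}

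We check in Section~2 that these polynomials solve
\begin{equation}\label{E}
B(\eta_x)C(\eta_y)\px f=A(\eta_x)D(\eta_y)\py f.
\end{equation}
The Hahn equation is the case $A(t)=1-\alpha t$, $B=C=D=1$. For \eqref{E}, the regularity needed depends on the size of the parameters.

\begin{defn}
For integers $M,N\ge0$, let $\cS^{M,N}$ consist of those $f\in\cS$ for which every $\px^m\py^nf$ with $0\le m\le M$, $0\le n\le N$ extends from the set $xy\ne0$ to a member of $\cS$. Thus $\cS^{0,0}=\cS$.
\end{defn}

This is a restriction only near the two axes, and it involves no ordinary derivatives. Our second main result is a complete classification.

\begin{thm}\label{general}
Every solution of \eqref{E} in $\cS^{M,N}$ is analytic in $\D_r^2$ if and only if the following three conditions hold:
\begin{itemize}
\item[(i)] no $a_i$ and no $c_i$ belongs to $\Omega$;
\item[(ii)] $\max_i|b_i|\le|q|^{1-M}$ and $\max_i|d_i|\le|q|^{1-N}$;
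\item[(iii)] $\max_i|a_i|\le|q|^{-M}$ or $\max_i|c_i|\le|q|^{-N}$.
\end{itemize}
If one of them fails, there is a continuous solution in $\cS^{M,N}$ which is not analytic in any neighbourhood of the origin.
\end{thm}

\begin{cor}\label{several}
For $j=1,\ldots,k$, take an equation of the form \eqref{E} in $(x_j,y_j)$, with polynomials $\Psi_n^{(j)}$, and integers $M_j,N_j\ge0$ for which {\rm(i)--(iii)} hold. Let $f$ be a function on $\Delta$ which is of class $\cS^{M_j,N_j}$ in $(x_j,y_j)$ for each $j$. Then $f$ solves the $k$ equations if and only if
\begin{equation}\label{psiexp}
f=\sum_{n_1,\ldots,n_k=0}^\infty\lambda_{n_1,\ldots,n_k}
\Psi^{(1)}_{n_1}(x_1,y_1)\cdots\Psi^{(k)}_{n_k}(x_k,y_k),
\end{equation}
with absolute and uniform convergence on compact subsets of $\Delta$.
\end{cor}

\begin{rem}
Conditions (ii) and (iii) hold for all large $M$ and $N$, so under (i) finitely many $q$-derivatives always suffice. For the equation
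\[
\px(1-\beta\eta_y)f=\py(1-\alpha\eta_x)f
\]
of \cite{LiuSystem}, all continuous solutions are analytic precisely when $\alpha,\beta\notin\Omega$ and $\min\{|\alpha|,|\beta|\}\le1$. Families whose coefficients contain a power of $q^{m(m-1)/2}$, such as the $q$-Laguerre polynomials, are not of the form $\Psi_n$ and are not treated here.
\end{rem}

Section~2 collects some preliminary facts. Section~3 contains the central step, which is the Rogers--Szeg\H{o} case. Theorem~\ref{general} and its corollary are proved in Section~4, and Theorem~\ref{main} in Section~5. Section~6 gives two applications and two examples.

\section{Analytic solutions and the $q$-shift operator}
We first record the analytic case. The comparison of coefficients is that of \cite{LiuHahn,LiuSystem}; we repeat it because we need the result for \eqref{E} and on the whole of $\Delta$.

\begin{prop}\label{analytic}
Take an equation of the form \eqref{E} in each pair $(x_j,y_j)$, with no $c_i$ in $\Omega$. The sum of any series \eqref{psiexp} which converges absolutely in $\Delta$ solves these equations. Conversely, every solution analytic in $\Delta$ has an expansion \eqref{psiexp}, converging absolutely and uniformly on compact subsets, whose coefficients are determined by
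\begin{equation}\label{coeff}
f(0,y_1,\ldots,0,y_k)=\sum_{n_1,\ldots,n_k=0}^\infty\lambda_{n_1,\ldots,n_k}\prod_{j=1}^k v^{(j)}_{n_j}y_j^{n_j}.
\end{equation}
\end{prop}
\begin{proof}
A convergent power series $\sum f_{m,n}x^my^n$ solves \eqref{E} exactly when
\begin{equation}\label{rec}
(1-q^{m+1})B(q^m)C(q^n)f_{m+1,n}=(1-q^{n+1})A(q^m)D(q^n)f_{m,n+1}
\end{equation}
for all $m,n\ge0$. The numbers $\kappa_{m,n}={m+n\brack m}_qu_mv_n$ satisfy \eqref{rec}, both sides being
\[
A(q^m)C(q^n)u_mv_n\frac{(q;q)_{m+n+1}}{(q;q)_m(q;q)_n}.
\]
Since \eqref{rec} links only terms of equal total degree, each $\Psi_n$ is a solution. At a given point \eqref{E} is a linear relation among finitely many values of $f$, so it is preserved by pointwise limits. This gives the first assertion.

The factor in front of $f_{m+1,n}$ in \eqref{rec} is never zero. Hence \eqref{rec} forces $f_{m,n}=\kappa_{m,n}f_{0,m+n}/v_{m+n}$. Apply this in each pair of indices to the Maclaurin coefficients of an analytic solution. With $\lambda$ defined by \eqref{coeff}, the coefficient of $\prod_j x_j^{m_j}y_j^{n_j}$ is
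\[
\lambda_{m_1+n_1,\ldots,m_k+n_k}\prod_{j=1}^k\kappa^{(j)}_{m_j,n_j}.
\]
So \eqref{psiexp} is obtained by grouping the terms of the Maclaurin series, which converges normally on compact subsets of the polydisc $\Delta$.
\end{proof}

We turn to the space $\cS$. Two of its members which agree for $xy\neq0$ agree everywhere, by separate continuity. A continuous function of one variable on $\D_r$ will also be regarded as a member of $\cS$.

If $P(t)=\sum p_nt^n$ is analytic in a neighbourhood of the disc $|t|\le1$, we put
\[
P(\eta_x)f(x,y)=\sum_{n=0}^\infty p_nf(q^nx,y)\qquad(f\in\cS).
\]
The series converges absolutely and uniformly on compact sets. Therefore $P(\eta_x)$ maps $\cS$ into itself, and $(PQ)(\eta_x)=P(\eta_x)Q(\eta_x)$. It also preserves analyticity, multiplying the coefficient of $x^my^n$ by $P(q^m)$. If $P$ has no zero in $|t|\le1$, then $P(\eta_x)$ has the inverse $(1/P)(\eta_x)$. The same holds in the variable $y$, and all these operators commute. We shall use the rules
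\begin{equation}\label{rules}
P(\eta_x)\{xf\}=xP(q\eta_x)f,\qquad \px P(\eta_x)f=P(q\eta_x)\px f,
\end{equation}
the second only for polynomials $P$. Multiplying \eqref{E} by $xy$, we see that for $f\in\cS$ it is equivalent to the identity
\begin{equation}\label{Eprime}
y\,B(\eta_x/q)C(\eta_y)(1-\eta_x)f=x\,A(\eta_x)D(\eta_y/q)(1-\eta_y)f
\end{equation}
on all of $\D_r^2$.

\begin{prop}\label{inject}
Let $P(t)=\prod_i(1-\beta_it)$ be a polynomial with all $|\beta_i|\le1$, and let $f\in\cS$ satisfy $P(\eta_x)f=0$. If $f(0,y)\equiv0$, or if $P(1)\neq0$, then $f=0$. The same is true with $x$ and $y$ interchanged.
\end{prop}
\begin{proof}
Since $P(1)f(0,y)=0$, in both cases $f$ vanishes at $x=0$. Each factor $1-\beta_i\eta_x$ preserves this property, so it suffices to treat one factor. If $f=\beta\eta_xf$ with $|\beta|\le1$, then $|f(x,y)|\le|f(q^nx,y)|\to0$.
\end{proof}

\begin{prop}\label{shift}
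If $f\in\cS$ solves \eqref{E}, then $(1-a_1\eta_x)f$ solves the equation in which $a_1$ is replaced by $qa_1$.
\end{prop}
\begin{proof}
Apply $1-a_1\eta_x$ to \eqref{Eprime}. On the left it passes through to $f$. On the right it becomes $1-qa_1\eta_x$ on passing the factor $x$, by \eqref{rules}, and the factor $1-a_1\eta_x$ of $A(\eta_x)$ may be attached to $f$.
\end{proof}

Finally, we need Hartogs' theorem (see \cite[p.~28]{Taylor}), which has no hypothesis of continuity or boundedness.

\begin{thm}[Hartogs]\label{hartogs}
A function on an open subset of $\mathbb{C}^n$ is analytic as soon as it is analytic in each variable with the others held fixed.
\end{thm}

\section{The equation for the Rogers--Szeg\H{o} polynomials}
The equation $\px F=\py F$ can be written as
\begin{equation}\label{RS}
(y-x)F(x,y)=yF(qx,y)-xF(x,qy).
\end{equation}
The goal of this section is the following theorem.

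\begin{thm}\label{RSthm}
Every solution $F\in\cS$ of \eqref{RS} is analytic in $\D_r^2$.
\end{thm}

As in Proposition~\ref{zero}, we first express $F$ through its values on the axes. The formula has a denominator which vanishes on the lines $x=q^my$, and the continuity of $F$ on these lines will produce a complex derivative.

Let $\theta(z)=(z,q/z;q)_\infty$. This function is analytic for $z\ne0$, and its zeros are the integral powers of $q$. For $g$ continuous on $\D_r$, define
\[
K_g(t,z)=t\sum_{n=0}^\infty\frac{q^n(q^{n+1}z;q)_\infty}{(q;q)_n}\,g(q^nt).
\]
The series converges uniformly on compact subsets of $\D_r\times\mathbb{C}$. Thus $K_g$ is jointly continuous and entire in $z$. By Cauchy's formula, $\partial K_g/\partial z$ is jointly continuous too.

\begin{prop}\label{represent}
Let $F\in\cS$ solve \eqref{RS}, and put $g(t)=F(0,t)$, $\tilde g(t)=F(t,0)$. Then for all nonzero $x,y\in\D_r$,
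\begin{equation}\label{rep}
y\,\theta(x/y)F(x,y)=K_g(y,y/x)-K_{\tilde g}(x,x/y).
\end{equation}
\end{prop}

For $F=h_n$ this is a formula of Liu \cite[Eq.~(4.20)]{Liu2010}; see also \cite[Section~5]{LiuSystem}. Since no power series is available to us, we derive it from a finite identity, which is a variant of Cooper's formula \cite{Cooper} for the iterates of the Askey--Wilson operator.

\begin{proof}
Both sides of \eqref{rep} are continuous in $x\ne0$, so we may suppose that $x/y$ is not an integral power of $q$. Put
\[
F_{i,j}=F(q^ix,q^jy),\qquad
w_{i,j}={i+j\brack i}_q\frac{1}{(qx/y;q)_i(qy/x;q)_j}\qquad(i,j\ge0),
\]
and $w_{-1,j}=w_{i,-1}=0$. We claim that for every $n\ge0$,
\begin{equation}\label{finite}
(y-x)F(x,y)=\sum_{i+j=n}w_{i,j}\,(q^jy-q^ix)F_{i,j}.
\end{equation}
This is trivial for $n=0$. By \eqref{RS} we have $(q^jy-q^ix)F_{i,j}=q^jyF_{i+1,j}-q^ixF_{i,j+1}$, so the right side of \eqref{finite} equals
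\[
\sum_{i+j=n+1}\bigl(q^jy\,w_{i-1,j}-q^ix\,w_{i,j-1}\bigr)F_{i,j}.
\]
The coefficient of $F_{i,j}$ here is
\[
w_{i,j}\,\frac{q^j(1-q^i)(y-q^ix)-q^i(1-q^j)(x-q^jy)}{1-q^{i+j}}
=w_{i,j}\,(q^jy-q^ix),
\]
and \eqref{finite} follows by induction.

Write the right side of \eqref{finite} as
\[
y\sum_{j=0}^nq^jw_{n-j,j}F_{n-j,j}-x\sum_{i=0}^nq^iw_{i,n-i}F_{i,n-i}.
\]
The numbers $w_{i,j}$ and $F_{i,j}$ are bounded. By separate continuity, $F_{n-j,j}\to g(q^jy)$ and $F_{i,n-i}\to\tilde g(q^ix)$ as $n\to\infty$. Dominated convergence gives
\begin{align*}
(y-x)F(x,y)&=\frac{y}{(qx/y;q)_\infty}\sum_{j=0}^\infty\frac{q^jg(q^jy)}{(q,qy/x;q)_j}\\
&\qquad-\frac{x}{(qy/x;q)_\infty}\sum_{i=0}^\infty\frac{q^i\tilde g(q^ix)}{(q,qx/y;q)_i}.
\end{align*}
Multiplication by $(qx/y,qy/x;q)_\infty$ yields \eqref{rep}.
\end{proof}

\begin{prop}\label{goursat}
Let $g$ and $\tilde g$ be continuous on $\D_r$. Suppose that \eqref{rep} holds for all nonzero $x,y\in\D_r$, with some function $F$ which is continuous in $x$. Then $g=\tilde g$, and $g$ is analytic in $\D_r$.
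\end{prop}
\begin{proof}
For an integer $m\ge0$ let
\[
J_m(s)=\sum_{n=0}^\infty\frac{(q;q)_\infty}{(q;q)_n(q;q)_{n+m}}(qs)^n\qquad(|s|<1/|q|).
\]
Then $K_g(t,q^m)=t\,J_m(\eta_t)g(t)$. In the series for $K_g(y,q^{-m})$ the terms with $n<m$ vanish, and replacing $n$ by $n+m$ gives
\begin{equation}\label{reflect}
K_g(y,q^{-m})=K_g(q^my,q^m).
\end{equation}
Take $x=q^my$ in \eqref{rep}. Since $\theta(q^m)=0$, it follows from \eqref{reflect} that
\[
K_g(t,q^m)=K_{\tilde g}(t,q^m)\qquad(0<|t|<|q|^mr).
\]
Call this common value $\varphi(t)$.

Fix $x_0$ with $0<|x_0|<|q|^mr$, and let $y=q^{-m}x_0$. Then $K_g(y,q^{-m})=\varphi(x_0)$, so for $x$ near $x_0$ we can rewrite \eqref{rep} as
\begin{align*}
\varphi(x)-\varphi(x_0)&=\bigl[K_g(y,y/x)-K_g(y,y/x_0)\bigr]\\
&\quad-\bigl[K_{\tilde g}(x,x/y)-K_{\tilde g}(x,x_0/y)\bigr]-y\,\theta(x/y)F(x,y).
\end{align*}
Divide by $x-x_0$ and let $x\to x_0$ in the complex plane. The first term on the right has a limit because $K_g$ is analytic in its second argument. The second bracket, divided by $x-x_0$, equals
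\[
\frac1y\int_0^1\frac{\partial K_{\tilde g}}{\partial z}\Bigl(x,\frac{x_0+\tau(x-x_0)}{y}\Bigr)d\tau,
\]
which has a limit because $\partial K_{\tilde g}/\partial z$ is jointly continuous. The last term tends to $-\theta'(q^m)F(x_0,y)$, because $F$ is continuous in $x$. Hence $\varphi$ has a complex derivative at $x_0$. By Goursat's theorem $\varphi$ is analytic in the punctured disc, and the singularity of $\varphi(t)/t=J_m(\eta_t)g(t)$ at $0$ is removable. We have shown that, for every $m\ge0$,
\begin{equation}\label{Jm}
J_m(\eta_t)g=J_m(\eta_t)\tilde g\quad\text{is analytic in }|t|<|q|^mr.
\end{equation}

We use \eqref{Jm} twice. As $m\to\infty$, uniformly for $|s|\le1$,
\[
J_m(s)\longrightarrow\sum_{n=0}^\infty\frac{(qs)^n}{(q;q)_n}=\frac1{(qs;q)_\infty}\ne0 .
\]
For large $m$, therefore, $J_m$ has no zero in $|s|\le1$. Applying $(1/J_m)(\eta_t)$ to \eqref{Jm}, we find that $g$ and $\tilde g$ are equal and analytic near $0$.

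Next take $m=0$ in \eqref{Jm}. The identity
\[
g(t)=\frac{J_0(\eta_t)g(t)}{(q;q)_\infty}-\sum_{n=1}^\infty\frac{q^n}{(q;q)_n^2}\,g(q^nt)
\]
shows that if $g$ is analytic for $|t|<\rho$, then it is analytic for $|t|<\min\{\rho/|q|,r\}$. By iteration $g$ is analytic in $\D_r$. The same applies to $\tilde g$, and $g=\tilde g$ by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RSthm}]
By Propositions~\ref{represent} and~\ref{goursat}, $F(0,t)=F(t,0)=\sum\lambda_nt^n$ in $\D_r$. The Gaussian coefficients being bounded, the series $F_0=\sum\lambda_nh_n(x,y|q)$ converges absolutely and uniformly on compact subsets of $\D_r^2$. Its sum is an analytic solution of \eqref{RS} which agrees with $F$ on both axes. By \eqref{rep}, $F=F_0$ wherever $xy\neq0$ and $\theta(x/y)\ne0$, and hence everywhere by continuity in $x$.
\end{proof}

\section{The proof of Theorem~\ref{general}}
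The theorem is unchanged when $(x,A,B,M)$ and $(y,C,D,N)$ are interchanged, and we use this symmetry freely. We prove sufficiency first for $M=N=0$, then in general, and finally we prove necessity.

\begin{prop}\label{kernel}
Suppose that {\rm(i)} holds and that $|b_i|\le|q|$, $|c_i|\le1$ for all $i$. If $e\in\cS$ solves \eqref{E} and
\[
(a_1\eta_x;q)_{L_1}\cdots(a_p\eta_x;q)_{L_p}\,e=0
\]
for some integers $L_i\ge0$, then $e=0$.
\end{prop}
\begin{proof}
We use induction on $L_1+\cdots+L_p$, for all admissible parameters at once. There is nothing to prove when the sum is zero. Otherwise we may assume that $L_1\ge1$. By Proposition~\ref{shift}, the function $e_1=(1-a_1\eta_x)e$ satisfies the hypotheses with $(a_1,L_1)$ replaced by $(qa_1,L_1-1)$; note that $qa_1\notin\Omega$. Hence $e_1=0$.

It follows that $A(\eta_x)e=0$, and \eqref{Eprime} gives
\[
B(\eta_x/q)C(\eta_y)(1-\eta_x)e=0.
\]
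Here $C(1)\neq0$, and $(1-\eta_x)e$ vanishes at $x=0$. Two applications of Proposition~\ref{inject} give $\eta_xe=e$. Thus $0=e_1=(1-a_1)e$, and $a_1\neq1$.
\end{proof}

The next proof reduces \eqref{E} to \eqref{RS}. It uses, in operator form, the relation $(a;q)_m=(a;q)_\infty/(aq^m;q)_\infty$ that underlies Heine's transformation (see \cite[Section~1.4]{GR}).

\begin{prop}\label{base}
If {\rm(i)--(iii)} hold with $M=N=0$, then every solution $f\in\cS$ of \eqref{E} is analytic in $\D_r^2$.
\end{prop}
\begin{proof}
By symmetry and (iii) we may assume that all $|c_i|\le1$. By (ii), the functions
\[
U(t)=\frac{(a_1t,\ldots,a_pt;q)_\infty}{(b_1t,\ldots,b_pt;q)_\infty},\qquad
V(t)=\frac{(c_1t,\ldots,c_pt;q)_\infty}{(d_1t,\ldots,d_pt;q)_\infty}
\]
are analytic for $|t|<1/|q|$. They satisfy
\begin{equation}\label{UV}
B(t)U(t)=A(t)U(qt),\qquad D(t)V(t)=C(t)V(qt).
\end{equation}
Define members of $\cS$ by
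\[
F=U(\eta_x)V(\eta_y)f,\qquad W=y(1-\eta_x)F-x(1-\eta_y)F.
\]
From \eqref{rules} and \eqref{UV} we get
\begin{align*}
B(\eta_x/q)D(\eta_y/q)W
&=y\,U(\eta_x)V(q\eta_y)\,B(\eta_x/q)C(\eta_y)(1-\eta_x)f\\
&\quad-x\,U(q\eta_x)V(\eta_y)\,A(\eta_x)D(\eta_y/q)(1-\eta_y)f.
\end{align*}
By \eqref{rules} again, this is $U(\eta_x)V(\eta_y)$ applied to the difference of the two sides of \eqref{Eprime}, so it is zero. Now $W$ vanishes on both axes, and $|b_i/q|,|d_i/q|\le1$. Proposition~\ref{inject} gives first $D(\eta_y/q)W=0$ and then $W=0$.

Thus $F$ solves \eqref{RS}. By Theorem~\ref{RSthm} and Proposition~\ref{analytic}, $F$ is analytic in $\D_r^2$ and $F=\sum\lambda_nh_n(x,y|q)$. The numbers $U(q^m)$ and $V(q^n)$ tend to $1$, and by (i) none of them is zero. Consequently
\[
f_0=\sum_{m,n=0}^\infty\lambda_{m+n}{m+n\brack m}_q\frac{x^my^n}{U(q^m)V(q^n)}
\]
is analytic in $\D_r^2$, and $U(\eta_x)V(\eta_y)f_0=F$. Since $u_m=U(1)/U(q^m)$ and $v_n=V(1)/V(q^n)$, we have $U(1)V(1)f_0=\sum\lambda_n\Psi_n$, so $f_0$ solves \eqref{E}. Hence $e=f-f_0$ is a solution in $\cS$ with
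\[
U(\eta_x)V(\eta_y)e=0.
\]

Choose $L\ge1$ with $|a_iq^L|<1$ for all $i$. The quotients $U(t)/(a_1t,\ldots,a_pt;q)_L$ and $V(t)/(c_1t,\ldots,c_pt;q)_L$ are analytic and free of zeros on $|t|\le1$, so the corresponding operators are invertible. Therefore
\[
(c_1\eta_y,\ldots,c_p\eta_y;q)_L\,(a_1\eta_x,\ldots,a_p\eta_x;q)_L\,e=0.
\]
As $|c_iq^l|\le1$ and $c_iq^l\neq1$ for $l\ge0$, Proposition~\ref{inject} allows us to cancel the first operator. Proposition~\ref{kernel} now gives $e=0$, that is, $f=f_0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{general}]
We use induction on $M+N$, starting from Proposition~\ref{base}. By symmetry let $M\ge1$, and let $f\in\cS^{M,N}$ be a solution. By \eqref{rules}, the extension $f_1\in\cS^{M-1,N}$ of $\px f$ solves the equation with parameters $qa_i,qb_i,c_i,d_i$. These satisfy (i)--(iii) for the pair $(M-1,N)$, so $f_1$ is analytic. With $g(y)=f(0,y)$, telescoping gives
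\begin{equation}\label{telescope}
f(x,y)=g(y)+x\sum_{l=0}^\infty q^lf_1(q^lx,y).
\end{equation}
The sum is analytic in $\D_r^2$, so it remains to prove that $g$ is analytic.

Letting $x\to0$ in \eqref{E}, we obtain
\[
A(1)D(\eta_y)\py g(y)=B(1)C(\eta_y)f_1(0,y)\qquad(y\neq0).
\]
Since $A(1)\neq0$, the function $D(\eta_y)\py g$ is given by a power series $\sum\gamma_ny^n$ converging in $\D_r$. The numbers $(1-q^{n+1})D(q^n)$ are nonzero and tend to $1$, so
\[
g_0(y)=\sum_{n=0}^\infty\frac{\gamma_ny^{n+1}}{(1-q^{n+1})D(q^n)}
\]
is analytic in $\D_r$. The difference $e=g-g_0$ satisfies $D(\eta_y)\py e=0$.

For $n\le N$, the restriction to $x=0$ of the extension of $\py^nf$ is a continuous extension of $\py^ng$. Hence $\py^ne$ extends to a continuous function $e_n$ on $\D_r$. Applying $y\py^N$ to $D(\eta_y)\py e=0$ and using \eqref{rules}, we get
\[
D(q^{N-1}\eta_y)(1-\eta_y)e_N=0.
\]
By (ii) we have $|d_iq^{N-1}|\le1$, and $(1-\eta_y)e_N$ vanishes at $0$. Proposition~\ref{inject} gives $\eta_ye_N=e_N$, so $e_N$ is constant. Telescoping as in \eqref{telescope} shows that a continuous function whose $q$-derivative is a polynomial is itself a polynomial. Thus $e_N,e_{N-1},\ldots,e_0=e$ are polynomials, and $g$ is analytic.
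\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{general}]
Suppose that (i) fails, say $a_1=q^{-L}$ with $L\ge0$. Let $\psi(y)=\exp(-1/|y|^2)$, $\psi(0)=0$, and define $f=\sum_{m=0}^Lx^mg_m(y)$, where
\[
g_m=\frac{u_m}{(q;q)_m}\Bigl(\prod_{l=1}^{L-m}C(q^{-l}\eta_y)\Bigr)\bigl(D(\eta_y)\py\bigr)^m\psi .
\]
With $g_{L+1}=0$, equation \eqref{E} for $f$ amounts to
\[
(1-q^{m+1})B(q^m)C(\eta_y)g_{m+1}=A(q^m)D(\eta_y)\py g_m\qquad(0\le m\le L).
\]
For $m<L$ this follows from \eqref{rules} and $B(q^m)u_{m+1}=A(q^m)u_m$. For $m=L$ it holds because $A(q^L)=0$. The function $f$ and each of its iterated $q$-derivatives are finite linear combinations of the functions $x^my^{-n}\psi(q^ly)$ with $l,m,n\ge0$, so they are of class $C^\infty$ on $\mathbb{C}^2$. Since $C(0)=1$, we have $f(0,y)/\psi(y)\to1$ as $y\to0$. Therefore $f(0,y)$ is not analytic at $0$.

Suppose that (ii) fails, say $|b_1|>|q|^{1-M}$. Choose $s\in\mathbb{C}$ with $|q|^s=q/b_1$, so that $\operatorname{Re}s>M$. Let $f=|x|^s$, with the value $0$ at $x=0$. Each $\px^mf$ is a constant multiple of $|x|^s/x^m$, whence $f\in\cS^{M,N}$. Both sides of \eqref{E} vanish, since $\py f=0$ and $(1-b_1\eta_x)\px f=0$.

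Suppose that (iii) fails, say $|a_1|>|q|^{-M}$ and $|c_1|>|q|^{-N}$. Choose $s,s'\in\mathbb{C}$ with $|q|^s=1/a_1$ and $|q|^{s'}=1/c_1$. Then $\operatorname{Re}s>M$ and $\operatorname{Re}s'>N$, so $f=|x|^s|y|^{s'}$ belongs to $\cS^{M,N}$. Again both sides of \eqref{E} vanish, because $A(\eta_x)f=C(\eta_y)f=0$.

In the last two cases $f$ is continuous. For fixed $y\neq0$ it depends only on $|x|$ and is not constant near $x=0$, so it is not analytic there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{several}]
By Theorem~\ref{general} a solution is analytic in each pair $(x_j,y_j)$, and by Theorem~\ref{hartogs} it is analytic in $\Delta$. Both implications now follow from Proposition~\ref{analytic}.
\end{proof}

\section{The proof of Theorem~\ref{main}}
For the Hahn equation
\begin{equation}\label{hahn}
\px f=\py(1-\alpha\eta_x)f,
\end{equation}
conditions (ii) and (iii) hold with $M=N=0$ whatever $\alpha$ is, and (i) says that $\alpha\notin\Omega$. The remaining values of $\alpha$ are settled by the next theorem.

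\begin{thm}\label{exceptional}
Let $\alpha=q^{-L}$, where $L\ge0$ is an integer. The solutions of \eqref{hahn} in $\cS$ are exactly the functions
\begin{equation}\label{allsol}
f(x,y)=\sum_{m=0}^L\frac{(\alpha;q)_m}{(q;q)_m}\,x^m\,\py^mg(y),
\end{equation}
where $g$ is continuous on $\D_r$ and $\py g,\ldots,\py^Lg$ extend continuously to $0$.
\end{thm}
\begin{proof}
These functions belong to $\cS$, and comparing powers of $x$ shows that they solve \eqref{hahn}, since $1-\alpha q^L=0$.

Conversely, let $f\in\cS$ be a solution. By Proposition~\ref{shift}, $f^*=(\alpha\eta_x;q)_{L+1}f$ solves the Hahn equation with parameter $q\notin\Omega$, so it is analytic by Theorem~\ref{general}. It vanishes at $x=0$, because the operator contains the factor $1-\eta_x$. By Proposition~\ref{analytic}, $f^*=0$.

The polynomial $(\alpha t;q)_{L+1}$ has the distinct zeros $1,q,\ldots,q^L$. Hence $f=f_0+\cdots+f_L$ with $f_m\in\cS$ and $\eta_xf_m=q^mf_m$. By continuity in $x$, $f_0$ is a function $g$ of $y$ alone. Equation \eqref{Eprime} now reads
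\[
\sum_{m=0}^L(1-q^m)\,yf_m=\sum_{m=0}^L(1-\alpha q^m)\,x(1-\eta_y)f_m.
\]
Comparing the components on which $\eta_x$ acts as $q^{m+1}$, we obtain
\[
f_{m+1}=\frac{1-\alpha q^m}{1-q^{m+1}}\,x\,\py f_m\qquad(0\le m<L,\ y\neq0).
\]
So $f_m$ is the $m$th term of \eqref{allsol}. As $f_m\in\cS$ and $(\alpha;q)_m\neq0$ for $m\le L$, the function $\py^mg$ extends continuously to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ satisfy \eqref{system}, and fix all variables except $x_j$ and $y_j$. If $\alpha_j\notin\Omega$, then $f$ is analytic in $(x_j,y_j)$ by Theorem~\ref{general}. If $\alpha_j\in\Omega$, the same follows from \eqref{allsol} and the proviso in (b), since $g=f|_{x_j=0}$. By Theorem~\ref{hartogs}, $f$ is analytic in $\Delta$. Proposition~\ref{analytic}, in which all $v_n^{(j)}$ now equal $1$, gives the expansion, its coefficients and the converse implication.

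Finally, if $\alpha_j\in\Omega$, take the $C^\infty$ solution constructed in Section~4 in the variables $(x_j,y_j)$, and regard it as constant in the others. It solves \eqref{system}. Its restriction to the $y_j$-axis is not the sum of a power series near $0$, so it has no expansion \eqref{expansion}.
\end{proof}

\section{Some applications and examples}
Our first application characterizes the Hahn polynomials by two functional equations, with no assumption of polynomiality or differentiability.

\begin{prop}
Let $\alpha\notin\Omega$ and $\mu\in\mathbb{C}$. If a nonzero $f\in\cS$ satisfies \eqref{hahn} and $f(qx,qy)=\mu f(x,y)$, then $\mu=q^n$ for some integer $n\ge0$, and $f$ is a constant multiple of $\Phi_n^{(\alpha)}(x,y|q)$.
\end{prop}
\begin{proof}
By Theorem~\ref{main}, $f=\sum\lambda_n\Phi_n^{(\alpha)}(x,y|q)$. The second equation, taken at $x=0$, gives $(q^n-\mu)\lambda_n=0$ for all $n$.
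\end{proof}

The second is a test for analyticity in terms of Jackson's integral
\[
\int_x^y\phi(t)\,d_qt=(1-q)\sum_{n=0}^\infty q^n\bigl(y\phi(q^ny)-x\phi(q^nx)\bigr).
\]

\begin{thm}
A continuous function $g$ on $\D_r$ is analytic if and only if
\[
I_g(x,y)=\frac{1}{(1-q)y(q,x/y,qy/x;q)_\infty}\int_x^y(qt/x,qt/y;q)_\infty\,g(t)\,d_qt,
\]
defined where $xy\ne0$ and $\theta(x/y)\neq0$, extends continuously to $\D_r^2$.
\end{thm}
\begin{proof}
By the definition of the integral,
\[
y\,\theta(x/y)I_g(x,y)=K_g(y,y/x)-K_g(x,x/y).
\]
A continuous extension of $I_g$ therefore satisfies \eqref{rep} with $\tilde g=g$, and Proposition~\ref{goursat} shows that $g$ is analytic. Conversely, if $g=\sum\lambda_nt^n$ in $\D_r$, then $\sum\lambda_nh_n(x,y|q)$ extends $I_g$, by Proposition~\ref{represent}.
\end{proof}

\begin{rem}
The function $F=(bcxy;q)_\infty/(bx,by,cx,cy;q)_\infty$ solves \eqref{RS}, because
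\[
y(1-bx)(1-cx)-x(1-by)(1-cy)=(y-x)(1-bcxy).
\]
For this $F$, Proposition~\ref{represent} says that $F=I_g$ near the origin, with $g(t)=1/(bt,ct;q)_\infty$. This is the integral of Andrews and Askey \cite{AA}.
\end{rem}

We end by showing that neither requirement in the definition of $\cS$ can be omitted from Theorem~\ref{main}. Put $\omega(z)=\cos(2\pi\log|z|/\log|q|)$ for $z\neq0$ and $\omega(0)=0$, so that $\omega(qz)=\omega(z)$.

\begin{rem}
For any $\alpha$ and $n\geq1$, the function $\omega(x)\Phi_n^{(\alpha)}(x,y|q)$ solves \eqref{hahn}. It is locally bounded, analytic in $y$, and continuous at the origin and wherever $x\ne0$. It is not analytic. So continuity in both variables is needed.
\end{rem}

\begin{rem}
Let $\chi=\max\{0,-\omega\}$, which vanishes near every zero of $\theta$. Define
\[
f(x,y)=\frac{\chi(x/y)}{y\,\theta(x/y)},
\]
with the value $0$ on the axes and at the zeros of $\theta(x/y)$. Then $f$ is continuous where $xy\neq0$. There the relation $\theta(qz)=-\theta(z)/z$ gives
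\[
f(qx,y)=-\frac xy f(x,y),\qquad f(x,qy)=-\frac yx f(x,y).
\]
These identities imply \eqref{RS}. They also show that $f\to0$ when one variable tends to $0$ and the other is fixed, so $f$ is separately continuous on $\mathbb{C}^2$. Being nonzero and homogeneous of degree $-1$, it is unbounded near the origin. So local boundedness is needed, at least when $\alpha=0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} W. A. Al-Salam and L. Carlitz,
Some orthogonal $q$-polynomials, Math. Nachr. 30 (1965) 47--61.

\bibitem{AA} G. E. Andrews and R. Askey,
Another $q$-extension of the beta function, Proc. Amer. Math. Soc. 81 (1981) 97--100.

\bibitem{AI} H. Aslan and M. E. H. Ismail,
A $q$-translation approach to Liu's calculus, Ann. Comb. 23 (2019) 465--488.

\bibitem{BY} Q. Bao and D. Yang,
Notes on $q$-partial differential equations for $q$-Laguerre polynomials and little $q$-Jacobi polynomials, arXiv:2207.01442.

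\bibitem{CAH} J. Cao, S. Arjika and M. N. Hounkonnou,
Generalized $q$-difference equations for general $q$-polynomials with double $q$-binomial coefficients, arXiv:2112.12075.

\bibitem{CXA} J. Cao, B. Xu and S. Arjika,
A note on generalized $q$-difference equations for general Al-Salam--Carlitz polynomials, Adv. Difference Equ. 2020, Paper No. 668.

\bibitem{Cooper} S. Cooper,
The Askey--Wilson operator and the ${}_6\phi_5$ summation formula, South East Asian J. Math. Math. Sci. 1 (2002) 71--82.

\bibitem{GR} G. Gasper and M. Rahman,
Basic Hypergeometric Series, 2nd ed., Cambridge Univ. Press, Cambridge, 2004.

\bibitem{Hahn} W. Hahn,
\"Uber Orthogonalpolynome, die $q$-Differenzengleichungen gen\"ugen, Math. Nachr. 2 (1949) 4--34.

\bibitem{Liu2010} Z.-G. Liu,
Two $q$-difference equations and $q$-operator identities, J. Difference Equ. Appl. 16 (2010) 1293--1307.

\bibitem{LiuRS} Z.-G. Liu,
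On the $q$-partial differential equations and $q$-series, in: The Legacy of Srinivasa Ramanujan, Ramanujan Math. Soc. Lect. Notes Ser. 20, Mysore, 2013, 213--250; arXiv:1805.02132.

\bibitem{LiuHahn} Z.-G. Liu,
A $q$-extension of a partial differential equation and the Hahn polynomials, Ramanujan J. 38 (2015) 481--501; arXiv:1805.07292.

\bibitem{LiuSystem} Z.-G. Liu,
On a system of $q$-partial differential equations with applications to $q$-series, arXiv:1709.06784.

\bibitem{NC} D.-W. Niu and J. Cao,
A note on $q$-partial difference equations and some applications to generating functions and $q$-integrals, Czechoslovak Math. J. 69 (2019) 671--694.

\bibitem{Taylor} J. L. Taylor,
Several Complex Variables with Connections to Algebraic Geometry and Lie Groups, Grad. Stud. Math. 46, Amer. Math. Soc., Providence, 2002.

\end{thebibliography}
\end{document}
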